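# A characterisation of the chirality groups of maps and hypermaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breda d'Azevedo, Jones, Nedela and Škoviera proved that every finite abelian group is the chirality group of an orientably regular hypermap, and left open the problem of characterising chirality groups. We solve this problem. A finite group $S$ is a chirality group if and only if there are $a,b\in\operatorname{Aut}S$ such that $\langle(a,a^{-1}),(b,b^{-1})\rangle$ contains $\operatorname{Inn}S\times1$. We also solve it for maps and for each hyperbolic type separately, with the action on $S$ prescribed. In particular, every finite abelian group is the chirality group of infinitely many maps of every hyperbolic type.

## 1. Introduction

Throughout, a *hypermap* is a finite orientably regular hypermap. It is given by a finite group $G$ with an ordered generating pair $R,L$. Its *type* $(l,m,n)$ lists the orders of $R$, $L$ and $RL$. The type is *hyperbolic* if $1/l+1/m+1/n<1$. The hypermap is a *map* if $L^2=1$.

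Let $F$ be the free group on $x,y$, and let $w\mapsto w^r$ be the automorphism inverting $x$ and $y$. Write $G=F/H$, with $x\mapsto R$ and $y\mapsto L$. The *chirality group* of the hypermap, introduced in [1], is the normal subgroup $HH^r/H$ of $G$. Its order is the *chirality index*. For two elements $a,b$ of a finite group put

$$X(a,b)=\{\,w(a,b): w\in F,\ w(a^{-1},b^{-1})=1\,\}\trianglelefteq\langle a,b\rangle .$$

The chirality group is then $X(R,L)$. It is trivial exactly when some automorphism of $G$ inverts $R$ and $L$, that is, when the hypermap is *reflexible*.

### Previous results

Breda d'Azevedo, Jones, Nedela and Škoviera [1] proved the following.

* Every finite abelian group is the chirality group of some hypermap (Theorem 20). The construction does not prescribe the type, and need not give a map.
* There is an obstruction (Theorem 21) which excludes, for example, the non-abelian symmetric and dihedral groups.
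* $AGL_1(q)$ is a chirality group if and only if $q$ is an odd power of $2$ (Theorem 26).

They state that the general problem of characterising chirality groups remains open.

Later work gives further families. Jones [9] constructed chiral hypermaps of every non-spherical type. His covers of a reflexible hypermap of genus $g$ have chirality group $C_p^{\,g}$, for suitable primes $p$. Conder, Hucíková, Nedela and Širáň [3] constructed chiral maps of every hyperbolic type with alternating or symmetric automorphism group; see also Reade [13].

Building on Leemans and Liebeck [10], Lucchini and Spiga [12] proved that every non-abelian finite simple group not isomorphic to any $PSL_2(q)$ has a generating pair inverted by no automorphism. These simple groups are therefore chirality groups. Chen and Tang [2] proved that almost all maps and hypermaps with group $A_n$ or $S_n$ are chiral.

To my knowledge no characterisation of chirality groups was known, in general or for any hyperbolic type.

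### New results

For a finite group $S$ and $a,b\in\operatorname{Aut}S$, consider the condition

$$\operatorname{Inn}S\times 1\ \le\ \big\langle (a,a^{-1}),\,(b,b^{-1})\big\rangle\quad\text{in }\operatorname{Aut}S\times\operatorname{Aut}S. \tag{$*$}$$

Equivalently, $\operatorname{Inn}S\le X(a,b)$.

**Theorem A.** *Let $S$ be a finite group.*

1. *$S$ is the chirality group of a hypermap if and only if $(*)$ holds for some $a,b\in\operatorname{Aut}S$.*
2. *$S$ is the chirality group of a map if and only if $(*)$ holds for some $a,b$ with $b^2=1$.*
3. *Let $(l,m,n)$ be hyperbolic. Then $S$ is the chirality group of a hypermap of type $(l,m,n)$ if and only if $(*)$ holds for some $a,b$ with $a^l=b^m=(ab)^n=1$.*

*Moreover, for every pair $a,b$ as in (3) there are infinitely many hypermaps of type $(l,m,n)$ with chirality group $S$ in which $R$ and $L$ act on $S$ by conjugation as $a$ and $b$.*

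So each of these questions is decided by a finite computation in $\operatorname{Aut}S$. For abelian $S$ the condition $(*)$ is vacuous, and we obtain the following strengthening of [1, Theorem 20] and of the hyperbolic case of [9, Theorem 2.1].

**Corollary B.** *Let $S$ be a finite abelian group and $\mathcal K$ a hypermap of hyperbolic type. Then $\mathcal K$ is covered by infinitely many hypermaps of the same type whose chirality group is isomorphic to $S$ and is central in the automorphism group.*

For example, every finite abelian group is the chirality group of infinitely many Hurwitz maps, that is, maps of type $(3,2,7)$. Section 6 gives further consequences, including the list of quasisimple chirality groups.

The necessity of $(*)$ is easy. The difficulty in the converse comes from the centre of $S$. A natural overgroup such as $S\rtimes\langle a,b\rangle$ need not be 2-generated, let alone by elements of prescribed orders. We overcome this with a general realisation theorem. For a group $\Gamma$ of isometries of the hyperbolic plane $\mathbb H^2$, let $\Gamma^+$ be its orientation-preserving subgroup.

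**Theorem C.** *Let $\Gamma$ be a discrete cocompact group of isometries of $\mathbb H^2$, let $N$ be a finite group, and let $\theta:\Gamma\to\operatorname{Aut}N$ be a homomorphism. Let $K\le\Gamma^+$ be a normal subgroup of finite index in $\Gamma$ with $\operatorname{Inn}N\le\theta(K)$. Let $\Omega\subset\Gamma\setminus\{1\}$ be finite.*

*Then there are a torsion-free normal subgroup $M$ of finite index in $\Gamma$, with $M\le K$ and $M\cap\Omega=\emptyset$, and an epimorphism $f:M\to N$ such that*

$$f(\gamma v\gamma^{-1})=\theta(\gamma)\big(f(v)\big)\qquad(\gamma\in\Gamma,\ v\in M).$$

The proofs of Theorems A and C do not use the classification of finite simple groups. The idea of placing an abelian group in the centre of a perfect group appears in [1] and in Conder's work on centres of Hurwitz groups [4]. Both use special linear groups. Here a wreath product takes their place, which lets us handle an arbitrary $N$ together with all its automorphisms. The form of the criterion is reminiscent of the Gaschütz–Eick characterisation of Frattini subgroups [6].

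## 2. A finite overgroup of $N$

Let $N$ be a finite group with derived subgroup $N'$, and let $k\ge6$ be a multiple of $2|N|$. Let $P$ be the kernel of the homomorphism

$$N\wr A_k=N^k\rtimes A_k\to N/N',\qquad (s_1,\dots,s_k)\pi\mapsto s_1\cdots s_kN'.$$

Put $B=P\cap N^k$, so that $P=B\rtimes A_k$. Define elements of $P$ by

$$\sigma=(2\,3\,\dots\,k),\qquad \tau=(1\,2\,3),\qquad \varepsilon(s)=(s,s^{-1},1,\dots,1)\quad(s\in N).$$

**Lemma 1.**

(a) *$P$ is generated by $\sigma$, $\tau$ and the elements $\varepsilon(s)$.*

(b) *Every proper normal subgroup of $P$ is contained in $B$.*

(c) *Let $c_1,\dots,c_j:D\to P$ be epimorphisms from a group $D$. If the induced maps $\bar c_i:D\to P/B=A_k$ have pairwise distinct kernels, then $(c_1,\dots,c_j):D\to P^j$ is surjective.*

*Proof.* (a) The conjugates of $\tau$ by powers of $\sigma$ include the 3-cycles $(1\ i\ i{+}1)$, $2\le i<k$. These generate $A_k$. By conjugating $\varepsilon(s)$ we get every tuple with $s$ in one place, $s^{-1}$ in another, and $1$ elsewhere. The commutator of $(s,s^{-1},1,\dots)$ and $(t,1,t^{-1},\dots)$ is $([s,t],1,\dots,1)$, so we get $(N')^k$. Modulo $(N')^k$, the tuples already obtained generate all tuples with product $1$. Hence we get $B$.

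(b) Let $J\trianglelefteq P$ with $J\not\le B$. Since $A_k$ is simple, $JB=P$. So $P/J$ is a quotient of $B\le N^k$, and every subgroup of $P/J$ has a subnormal series with factors of order at most $|N|$. As $|A_k|>|N|$, the simple group $A_k$ does not embed in $P/J$. Therefore $A_k\le J$.

For $u=(s,1,1,s^{-1},1,\dots,1)\in B$ we have $\varepsilon(s)=u\tau u^{-1}\tau^{-1}\in J$. By (a), $J=P$.

(c) This is a variant of a classical lemma of P. Hall. By induction we may assume that $c=(c_1,\dots,c_{j-1})$ is surjective. If the normal subgroup $c_j(\ker c)$ equals $P$, we are done.

Otherwise it lies in $B$, by (b). Then $\bar c_j=\varphi\circ c$ for an epimorphism $\varphi:P^{j-1}\to A_k$. The images of the direct factors under $\varphi$ are commuting normal subgroups of $A_k$, so exactly one of them, say the $i$th, is non-trivial. The kernel of $\varphi$ on that factor lies in $B$ and has index $|A_k|$, so it equals $B$. Thus $\ker\bar c_j=\ker\bar c_i$, a contradiction. ∎

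The group $\operatorname{Aut}N$ acts on $P$, coordinatewise on $B$ and trivially on $A_k$. Put

$$E=P\rtimes\operatorname{Aut}N .$$

The projection $P\to A_k$ extends to a homomorphism $E\to A_k$ that is trivial on $\operatorname{Aut}N$. Write $\iota_s\in\operatorname{Aut}N$ for the map $t\mapsto sts^{-1}$.

**Lemma 2.** *There is an injective homomorphism $\nu:N\to E$ such that, for all $s\in N$ and $\beta\in\operatorname{Aut}N$,*

$$\nu(s)\in P\iota_s,\qquad \nu(s)\text{ centralises }P,\qquad \beta\,\nu(s)\,\beta^{-1}=\nu(\beta(s)).$$

*Proof.* The element $\delta(s)=(s,\dots,s)$ lies in $P$, because $|N|$ divides $k$. Put $\nu(s)=\delta(s)^{-1}\iota_s$. The elements $\delta(s)$ and $\iota_s$ induce the same automorphism of $P$, so $\nu(s)$ centralises $P$. Hence

$$\nu(s)\nu(t)=\delta(t)^{-1}\nu(s)\iota_t=\delta(t)^{-1}\delta(s)^{-1}\iota_s\iota_t=\nu(st).$$

The map $\nu$ is injective because $\delta$ is. The remaining assertions are immediate from the definition. ∎

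## 3. A surface subgroup and its generators

In this section and the next, $\Gamma,N,\theta,K,\Omega$ are as in Theorem C.

A torsion-free subgroup $V$ of finite index in $\Gamma^+$ is the fundamental group of the closed orientable surface $\mathbb H^2/V$, of some genus $g\ge2$. A *standard system* for $V$ is a geometric generating system $\xi_1,\eta_1,\dots,\xi_g,\eta_g$ with defining relation $\prod_i[\xi_i,\eta_i]=1$. Its homology classes form a symplectic basis for the intersection form $\langle\ ,\ \rangle$ on $H_1(V;\mathbb Z)$.

We use three standard facts about closed orientable surfaces of genus at least $2$; see [7, Chapters 1 and 6].

* **(S1)** A non-trivial orientation-preserving isometry of a hyperbolic surface acts non-trivially on first homology.
* **(S2)** The automorphisms of $V$ induced by orientation-preserving homeomorphisms induce all of $Sp_{2g}(\mathbb Z)$ on $H_1(V;\mathbb Z)$.
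* **(S3)** Any $j$ disjoint simple closed curves whose union has connected complement are freely homotopic, suitably oriented, to $\eta_1,\dots,\eta_j$ for some standard system.

**Lemma 3.** *There are torsion-free normal subgroups $V$ of finite index in $\Gamma$, of arbitrarily large genus, such that:*

(a) *$V\le K$ and $V\cap\Omega=\emptyset$;*

(b) *$\theta(V)=\theta(K)$;*

(c) *no element of $\Gamma\setminus V$ acts by conjugation as a scalar on $H_1(V;\mathbb Q)$.*

*Proof.* We use the familiar method of reduction modulo primes; compare [11]. Enlarge $\Omega$ so that it contains:

* a representative of each of the finitely many conjugacy classes of non-trivial torsion elements of $\Gamma^+$;
* a non-trivial element of the second derived subgroup of $\Gamma^+$;
* the first $60$ powers of some element of infinite order in $\Gamma^+$.

The preimage of $\Gamma^+\le PSL_2(\mathbb R)$ in $SL_2(\mathbb R)$ lies in $SL_2(\Lambda)$ for a finitely generated subring $\Lambda$ of $\mathbb R$. Each element of $\Omega\cap\Gamma^+$ is represented by a non-scalar matrix $(m_{ij})$, so one of $m_{12}$, $m_{21}$, $m_{11}-m_{22}$ is non-zero. Adjoin the inverse of that number to $\Lambda$.

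By the Nullstellensatz, $\Lambda$ has a ring homomorphism to a number field. A number field has infinitely many primes of degree one, so $\Lambda$ maps onto $\mathbb F_p$ for infinitely many primes $p$. For each such $p\ge5$ we get a homomorphism $\Gamma^+\to PSL_2(p)$ whose kernel misses $\Omega$.

This kernel is torsion-free. The image is not metabelian and has order greater than $60$. By Dickson's list of subgroups [8, II.8.27], the image is $PSL_2(p)$.

Let $V_0$ be the intersection of the one or two $\Gamma$-conjugates of the kernel. Then $\Gamma^+/V_0$ is $PSL_2(p)$ or $PSL_2(p)^2$. Put $V=V_0\cap K$. Then (a) holds, and the genus of $V$ tends to infinity with $p$, by the Riemann–Hurwitz formula.

(b) Put $K_0=K\cap\ker\theta$, and take $p>|\Gamma^+:K_0|$. Every non-trivial quotient of $\Gamma^+/V_0$ has order divisible by $p$, so $V_0K_0=\Gamma^+$. Intersecting with $K$ gives $VK_0=K$. Hence $\theta(V)=\theta(K)$.

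(c) Suppose that $\gamma\in\Gamma$ acts on $H_1(V;\mathbb Q)$ as a scalar $\lambda$. Then $\lambda=\pm1$, so $\gamma$ preserves the intersection form and lies in $\Gamma^+$. The natural map $H_1(V;\mathbb Q)\to H_1(V_0;\mathbb Q)$ is equivariant and surjective. So $\gamma$ also acts as $\lambda$ on $H_1(V_0;\mathbb Q)$.

The group $\Gamma^+/V_0$ acts faithfully on this space by (S1), and it has trivial centre. Therefore $\lambda=1$. Applying (S1) to $\mathbb H^2/V$ now gives $\gamma\in V$. ∎

Put $q=|\operatorname{Aut}N|$ and $h=|N|+2$. Fix $V$ as in Lemma 3, of genus $g\ge q(h+1)$.

**Lemma 4.** *There are a standard system for $V$, a set $I\subseteq\{1,\dots,g\}$ of size $h$, and distinct $i_1,i_2\in I$, such that:*

(a) *$\theta(\eta_i)=1$ for all $i\in I$, and $\theta(\xi_i)$ is the same for all $i\in I$;*

(b) *for every $\gamma\in\Gamma\setminus V$, the exponent sum of $\xi_{i_2}$ in $\gamma^{-1}\eta_{i_1}\gamma$ is non-zero.*

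*Proof.* We first arrange (a), by a pigeonhole argument of the kind used by Dunfield and Thurston [5].

Let $\Sigma$ be a compact connected orientable surface of genus $g'\ge q$, possibly with boundary. Let $\chi:\pi_1\Sigma\to\operatorname{Aut}N$ be a homomorphism. We claim that $\ker\chi$ contains a non-separating simple closed curve.

View $\Sigma$ as two spheres joined by $g'+1$ tubes, with some discs removed. Join a point of the first sphere to a point of the second by simple arcs $e_0,\dots,e_{g'}$, one through each tube, disjoint except at their ends. Two of the $g'+1$ elements $\chi(e_ie_0^{-1})$ coincide. So $\ker\chi$ contains a simple closed curve $e_ie_j^{-1}$ with $i\ne j$. This curve crosses a meridian of the $i$th tube once, so it is non-separating. This proves the claim.

Apply the claim to $\mathbb H^2/V$ and $\theta|_V$, cut along the curve, and repeat. Each cut lowers the genus by one. We obtain $qh$ disjoint simple closed curves in $\ker\theta$ whose union has connected complement. By (S3) there is a standard system with $\theta(\eta_i)=1$ for all $i\le qh$. Among the elements $\theta(\xi_i)$ with $i\le qh$, some $h$ coincide. Their indices form a set $I$ satisfying (a). Choose distinct $i_1,i_2\in I$.

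We now change the system to obtain (b). For $\gamma\in\Gamma\setminus V$, let $L_\gamma$ be the map $[v]\mapsto[\gamma^{-1}v\gamma]$ of $H_1(V;\mathbb C)$. It depends only on the coset $\gamma V$, and it is not a scalar. Define a polynomial function on $Sp_{2g}(\mathbb C)$ by

$$\Phi_\gamma(C)=\big\langle L_\gamma C[\eta_{i_1}],\ C[\eta_{i_2}]\big\rangle .$$

This function is not identically zero. Indeed, choose a vector $u$ with $L_\gamma u\notin\mathbb Cu$. The hyperplanes $u^\perp$ and $(L_\gamma u)^\perp$ are distinct and have dimension at least $3$. So there is $u'\in u^\perp$ outside $(L_\gamma u)^\perp\cup\mathbb Cu$. By Witt's theorem, some $C\in Sp_{2g}(\mathbb C)$ takes the independent orthogonal pair $[\eta_{i_1}],[\eta_{i_2}]$ to $u,u'$. Then $\Phi_\gamma(C)\ne0$.

The variety $Sp_{2g}(\mathbb C)$ is irreducible. Hence the product $\Phi$ of the finitely many functions $\Phi_\gamma$ is not identically zero.

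Among the automorphisms $\phi$ in (S2), those with $\theta\circ\phi=\theta|_V$ form a subgroup of finite index, because $\operatorname{Hom}(V,\operatorname{Aut}N)$ is finite. Its image has finite index in $Sp_{2g}(\mathbb Z)$. This image meets every root subgroup in an infinite set, so it is Zariski dense in $Sp_{2g}(\mathbb C)$. Hence $\Phi(\phi_*)\ne0$ for some such $\phi$.

Replace the standard system by its image under $\phi$. Property (a) is preserved, and now $\langle L_\gamma[\eta_{i_1}],[\eta_{i_2}]\rangle\ne0$ for all $\gamma\notin V$. Up to sign, this number is the exponent sum in (b). ∎

## 4. Proof of Theorem C

Keep the notation of Lemma 4. Put $D=V\cap\ker\theta$, a normal subgroup of $\Gamma$, and put $\eta=\eta_{i_1}\in D$. Let $Y$ be a transversal for $V$ in $\Gamma$ with $1\in Y$.

Write each element $\gamma^{-1}\eta\gamma$, $\gamma\in Y$, as a word in the standard generators, and let $\ell$ bound the lengths of these words. Choose a multiple $k$ of $2|N|$ with $k/2>\ell+3$. Take $P$, $E$ and $\nu$ from Section 2 for this $k$.

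**Step 1: a lift of $\theta|_V$ to $E$.**

List the $h$ elements $\sigma$, $\tau$, $\varepsilon(s)$ ($s\in N$) as $p_i$ ($i\in I$), with $p_{i_2}=\sigma$. Put $p_i=1$ for $i\notin I$. Define

$$\psi(\xi_i)=p_i\,\theta(\xi_i),\qquad \psi(\eta_i)=\theta(\eta_i)\qquad(1\le i\le g).$$

For every $i$ we have $[\psi(\xi_i),\psi(\eta_i)]=[\theta(\xi_i),\theta(\eta_i)]$; for $i\in I$, both sides are trivial. So $\psi$ defines a homomorphism $V\to E$, and $\psi(v)\in P\theta(v)$ for all $v\in V$.

Let $i_0\in I$ be the index with $p_{i_0}=\varepsilon(1)=1$. For $i\in I$, the element $\xi_i\xi_{i_0}^{-1}$ lies in $D$ and has image $p_i$. By Lemma 1(a),

$$\psi(D)=P. \tag{1}$$

Let $\bar\psi:V\to A_k$ be the composite of $\psi$ with $E\to A_k$. It sends $\xi_{i_2}$ to $\sigma$, one other $\xi_i$ to $\tau$, and all remaining generators to $1$. We claim that

$$\bar\psi(\eta)=1,\qquad \bar\psi(\gamma^{-1}\eta\gamma)\ne1\quad\text{for all }\gamma\in\Gamma\setminus V. \tag{2}$$

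The first statement is clear. For the second we may assume $\gamma\in Y$, since changing $\gamma$ within its coset conjugates $\gamma^{-1}\eta\gamma$ by an element of $V$.

Apply the image of the chosen word, letter by letter, to the point $k/2$. The point stays in the interval $[4,k-4]$, where $\tau$ acts trivially and $\sigma^{\pm1}$ adds $\pm1$. Its total displacement is therefore the exponent sum of $\xi_{i_2}$. This is non-zero by Lemma 4(b), which proves (2).

**Step 2: the conjugates of $\psi$ are independent.**

For $\gamma\in\Gamma$ define a homomorphism $\psi_\gamma:V\to E$ by

$$\psi_\gamma(v)=\theta(\gamma)\,\psi(\gamma^{-1}v\gamma)\,\theta(\gamma)^{-1}.$$

Then $\psi_\gamma(v)\in P\theta(v)$, and $\psi_\gamma(D)=P$ by (1). The induced map to $A_k$ is $\bar\psi_\gamma(v)=\bar\psi(\gamma^{-1}v\gamma)$.

Let $\gamma,\gamma'\in Y$ be distinct. By (2), the element $\gamma\eta\gamma^{-1}$ of $D$ lies in the kernel of $\bar\psi_\gamma$ but not in that of $\bar\psi_{\gamma'}$. Lemma 1(c) now shows that

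$$(\psi_\gamma)_{\gamma\in Y}:D\to P^{Y}\quad\text{is surjective.} \tag{3}$$

**Step 3: the subgroup $M$ and the map $f$.**

Let

$$M=\{\,v\in V:\ \text{there is } s\in N\text{ with }\psi_\gamma(v)=\nu(s)\text{ for all }\gamma\in\Gamma\,\}.$$

Since $\nu$ is an injective homomorphism, $M$ is a subgroup, and $f(v)=s$ defines a homomorphism $f:M\to N$. The subgroup $M$ contains the core of $\ker\psi$ in $\Gamma$, so it has finite index. It lies in $V$, so it is torsion-free, lies in $K$ and misses $\Omega$.

Let $v\in M$ with $f(v)=s$, and let $\gamma,\gamma_0\in\Gamma$. By the definition of $\psi_\gamma$ and Lemma 2,

$$\psi_\gamma(\gamma_0v\gamma_0^{-1})=\theta(\gamma_0)\,\psi_{\gamma_0^{-1}\gamma}(v)\,\theta(\gamma_0)^{-1}=\nu\big(\theta(\gamma_0)(s)\big).$$

Thus $M$ is normal in $\Gamma$, and $f$ has the required equivariance.

**Step 4: $f$ is surjective.**

Let $s\in N$. Since $\operatorname{Inn}N\le\theta(K)=\theta(V)$, there is $v_0\in V$ with $\theta(v_0)=\iota_s$. The elements $\psi_\gamma(v_0)$ and $\nu(s)$ all lie in $P\iota_s$. By (3) there is $v_1\in D$ with

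$$\psi_\gamma(v_1)=\nu(s)\,\psi_\gamma(v_0)^{-1}\qquad\text{for all }\gamma\in Y.$$

So $v=v_1v_0$ satisfies $\psi_\gamma(v)=\nu(s)$ for all $\gamma\in Y$.

Every element of $\Gamma$ has the form $\gamma u$ with $\gamma\in Y$ and $u\in V$. We have

$$\psi_{\gamma u}(v)=c\,\psi_\gamma(v)\,c^{-1},\qquad\text{where } c=\theta(\gamma)\,\theta(u)\psi(u)^{-1}\,\theta(\gamma)^{-1}\in P .$$

Since $\nu(s)$ centralises $P$, it follows that $\psi_{\gamma u}(v)=\nu(s)$. Hence $v\in M$ and $f(v)=s$. ∎

## 5. Proofs of Theorem A and Corollary B

**Necessity in Theorem A.** Let $S=X(R,L)$ be the chirality group of a hypermap with group $G$. Let $a,b$ be the images of $R,L$ under the conjugation map $G\to\operatorname{Aut}S$. They satisfy every relation that $R,L$ satisfy.

Each $s\in S$ is $w(R,L)$ for a word $w$ with $w(R^{-1},L^{-1})=1$. Then $w(a,b)=\iota_s$ and $w(a^{-1},b^{-1})=1$. So $(*)$ holds. This proves necessity in (1), (2) and (3).

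**Sufficiency in (3), and the final assertion.** Let

$$T=\langle x,y\mid x^l=y^m=(xy)^n=1\rangle,\qquad \Gamma=T\rtimes\langle r\rangle,$$

where $r$ is an involution inverting $x$ and $y$. Then $\Gamma$ is the group generated by the reflections in the sides of a compact hyperbolic triangle, and $\Gamma^+=T$.

The hypermaps of type $(l,m,n)$ correspond bijectively to the torsion-free normal subgroups $H$ of finite index in $T$. The kernel of $F\to T$ is $r$-invariant, so the chirality group $HH^r/H$ may be computed in $T$.

Suppose that $a,b$ satisfy $(*)$ and $a^l=b^m=(ab)^n=1$. Let $\alpha:T\to\operatorname{Aut}S$ send $x$ to $a$ and $y$ to $b$. Put $N=S\times S$, and define

$$\theta(t)(s_1,s_2)=\big(\alpha(t)(s_1),\ \alpha(t^r)(s_2)\big)\quad(t\in T),\qquad \theta(r)(s_1,s_2)=(s_2,s_1).$$

Since $\theta(r)\theta(t)\theta(r)=\theta(t^r)$, this gives a homomorphism $\theta:\Gamma\to\operatorname{Aut}N$.

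The group $\theta(T)=\langle(a,a^{-1}),(b,b^{-1})\rangle$ contains $\operatorname{Inn}S\times1$, by $(*)$. It is normalised by $\theta(r)$, so it contains $\operatorname{Inn}S\times\operatorname{Inn}S=\operatorname{Inn}N$. Apply Theorem C with $K=T$ to obtain $f:M\to S\times S$, and put

$$H=f^{-1}(1\times S).$$

The subgroup $H$ is torsion-free and has finite index. By the equivariance of $f$, it is normal in $T$, and $H^r=f^{-1}(S\times1)$. Hence $HH^r=M$.

So $H$ defines a hypermap of type $(l,m,n)$ with chirality group $M/H$. The first coordinate of $f$ is an isomorphism $M/H\to S$. It carries conjugation by $x$ and $y$ to $a$ and $b$.

Given finitely many such subgroups $H$, we obtain a new one by putting a non-trivial element of each into $\Omega$. So there are infinitely many.

**Sufficiency in (1) and (2).** Put $e=5|\operatorname{Aut}S|$. Apply (3) to the hyperbolic type $(e,e,e)$ in case (1), and to $(e,2,e)$ in case (2). ∎

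**Proof of Corollary B.** Let $\mathcal K$ correspond to $K_1\trianglelefteq T$. Repeat the construction above with $a=b=1$ and $K=K_1\cap K_1^r$. Theorem C applies because $\operatorname{Inn}N=1$. The resulting subgroups $H$ lie in $K_1$, and $T$ acts trivially on $M/H\cong S$. ∎

**Remark.** Hyperbolicity cannot be dropped. Hypermaps of spherical type are reflexible. For a Euclidean type, $H$ is a non-zero ideal of the translation lattice $\mathcal O=\mathbb Z[i]$ or $\mathbb Z[e^{2\pi i/3}]$, and $H^r$ is its complex conjugate $\bar H$. The chirality group is $(H+\bar H)/H\cong\mathcal O/J$, where $J=H(H+\bar H)^{-1}$. The ideals $J$ that arise are exactly those coprime to their conjugates. So the chirality groups of Euclidean type are the cyclic groups whose order has all its prime factors $\equiv1 \pmod 4$, respectively $\equiv 1\pmod 3$.

## 6. Consequences

In an abelian group, $w(a,b)=w(a^{-1},b^{-1})^{-1}$. Hence $X(a,b)\le\langle a,b\rangle'$ always, and $(*)$ implies $\operatorname{Inn}S\le(\operatorname{Aut}S)'$. This recovers the obstruction of [1, Theorem 21].

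It also shows that parts (1) and (2) of Theorem A describe different classes. Let $S=AGL_1(2^e)$ with $e\ge3$ odd. By [1, Theorem 26], $S$ is the chirality group of a hypermap. The translation subgroup has odd index in $\operatorname{Aut}S=A\Gamma L_1(2^e)$. So if $b^2=1$ then $b$ is a translation, and $\langle a,b\rangle'$ consists of translations. Thus $S$ is not the chirality group of any map.

**Corollary 5.** *The class of chirality groups of hypermaps is closed under taking characteristic subgroups, quotients by characteristic subgroups, and direct products with finite abelian groups. The same holds for maps, and for each fixed hyperbolic type.*

*Proof.* Condition $(*)$ says that for each $s\in S$ there is a word $w$ with $w(a,b)=\iota_s$ and $w(a^{-1},b^{-1})=1$. These equations, and all relations between $a$ and $b$, pass to the automorphisms induced on a characteristic subgroup or on the quotient by one. They also persist when $a$ and $b$ are extended by the identity on an abelian direct factor. Now apply Theorem A. ∎

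The next result includes the non-abelian simple groups. It relies on [12], and hence on the classification of finite simple groups.

**Corollary 6.** *A finite quasisimple group $S$ is a chirality group if and only if $S/Z(S)$ is not isomorphic to $PSL_2(p)$ for any prime $p$.*

*Proof.* Put $\bar S=S/Z(S)\cong\operatorname{Inn}S$. If $\bar S$ is not isomorphic to any $PSL_2(q)$, then by [12, Theorem 1] it has a generating pair $a,b$ inverted by no automorphism. So $X(a,b)\ne1$, and $X(a,b)=\operatorname{Inn}S$ by simplicity.

Now let $\bar S=PSL_2(q)$ with $q=p^e$. Its Schur multiplier is cyclic, so $\operatorname{Aut}S=\operatorname{Aut}\bar S=P\Gamma L_2(q)$. Since $PSL_2(4)\cong PSL_2(5)$, there are two cases.

*Case 1: $q=p\ge5$.* Suppose that $a,b\in PGL_2(p)$ satisfy $(*)$. Then $\langle a,b\rangle\ge PSL_2(p)$, so matrices $\tilde a,\tilde b$ representing them have no common eigenvector over $\overline{\mathbb F}_p$. For $2\times2$ matrices this means that $c=\tilde a\tilde b-\tilde b\tilde a$ is invertible.

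The matrices $c$, $c\tilde a$ and $c\tilde b$ have trace zero, so they represent involutions. Thus conjugation by $c$ inverts $a$ and $b$. This gives $X(a,b)=1$, a contradiction.

*Case 2: $e\ge2$ and $q\ge8$.* Let $\omega$ generate $\mathbb F_q^*$, and define maps of the projective line by

$$a(z)=\omega z,\qquad b(z)=\frac{\omega z^p+1}{z^p+1}.$$

The elements $a$ and $bab^{-1}$ of $PGL_2(q)$ have order $q-1\ge7$. Their fixed point sets $\{0,\infty\}$ and $\{1,\omega\}$ are disjoint. By Dickson's list they generate $PGL_2(q)$. Hence $\langle a,b\rangle=P\Gamma L_2(q)$.

All automorphisms of this group are inner, and every non-trivial normal subgroup contains $PSL_2(q)$. So $(*)$ follows once we show that no $c\in P\Gamma L_2(q)$ inverts both $a$ and $b$.

Suppose that $c$ does. It preserves $\{0,\infty\}$, so $c(z)=\lambda z^{\pm p^i}$ with $0\le i<e$ and $\pm p^i\equiv-1\pmod{q-1}$. As $q>4$, this forces $c(z)=\lambda/z$. Then $c$ acts trivially on $P\Gamma L_2(q)/PGL_2(q)\cong C_e$ while inverting a generator of it. Hence $e=2$.

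Now $bc$ is a semilinear involution with field automorphism $z\mapsto z^p$. It interchanges $\infty$ with $1$, and $0$ with $\omega$. A double transposition of four points preserves their cross-ratio, so $\omega^p=\omega$. This is a contradiction. ∎

Finally, Theorem C has consequences that do not involve chirality.

**Corollary 7.** *Let $N$ be a finite group.*

(a) *For $d\ge2$, $N$ is isomorphic to a normal subgroup of a finite $d$-generator group if and only if $\operatorname{Inn}N$ lies in a $d$-generator subgroup of $\operatorname{Aut}N$.*

(b) *$N$ is isomorphic to a normal subgroup of a Hurwitz group if and only if $\operatorname{Inn}N\le\langle a,b\rangle$ for some $a,b\in\operatorname{Aut}N$ with $a^3=b^2=(ab)^7=1$.*

*Proof.* Necessity follows from the conjugation action on $N$. For sufficiency in (a), put $e=4|\operatorname{Aut}N|$ and take the cocompact Fuchsian group

$$\Gamma=\langle x_1,\dots,x_{d+1}\mid x_1^e=\dots=x_{d+1}^e=x_1\cdots x_{d+1}=1\rangle .$$

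For (b), take the triangle group of type $(3,2,7)$. In each case $\Gamma$ maps onto the given subgroup of $\operatorname{Aut}N$. Theorem C with $K=\Gamma$ gives a non-trivial finite quotient $\Gamma/\ker f$ with normal subgroup $M/\ker f\cong N$. ∎
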